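# Noncommutative Projective Three-Spaces without Regular Graded Coordinate Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noncommutative projective spaces in the sense of Bondal and Polishchuk. These are the categories $\operatorname{qgr}A$, where $A$ is a noetherian Koszul Artin–Schelter regular $\mathbb Z$-algebra with the Hilbert function of a polynomial ring. Every noncommutative projective plane comes from a connected graded regular algebra. We prove that the corresponding statement fails for three-spaces. To an elliptic curve, two line bundles of degree four and a pencil of sections of their product, we attach a noncommutative $\mathbb P^3$. When the difference of the line bundles is not torsion, we recover these data from the category. The resulting family has $14$ parameters, and its very general member is not equivalent to $\operatorname{qgr}S$ for any noetherian connected graded algebra $S$ of finite global dimension. Such spaces occur as flat deformations of every regular graded Clifford algebra of dimension four.

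## 1. Introduction

Noncommutative projective spaces have two standard definitions. In the approach of Artin, Schelter, Tate and Van den Bergh [AS87, ATV90], one starts from a connected graded regular algebra $S$ with the Hilbert series of a polynomial ring. The space is the category $\operatorname{qgr}S$ of Artin and Zhang [AZ94]. In the approach of Bondal and Polishchuk [BP94], one starts from a helix, which plays the role of the sequence $\mathcal O(n)$. Its morphisms form a regular $\mathbb Z$-algebra. The second definition does not require an autoequivalence carrying $\mathcal O(n)$ to $\mathcal O(n+1)$, and it is the one suited to deformation theory [VdB11].

**Question.** Is every noncommutative $\mathbb P^n$ in the second sense of the form $\operatorname{qgr}S$ for a connected graded Artin–Schelter regular algebra $S$?

For planes the answer is yes [BP94], [VdB11, Thm. 4.2.2]. For $n=3$ the question asks whether a classification of four-dimensional regular algebras would classify noncommutative three-spaces. Work on that classification, such as [Pym15, BILN25], deals with graded algebras. The graded and the $\mathbb Z$-algebra notions have separate categorical characterizations [MU21, MN].

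Some regular $\mathbb Z$-algebras are known not to be graded, namely the general noncommutative quadrics [VdB11] and the Fano threefolds of Loginov and Orlov [LO26]. They do not have the Hilbert function of a projective space. To our knowledge the question was open for every $n\ge3$, although we have not seen it recorded as a formal conjecture.

In this paper we answer it in the negative for $n=3$. A *pencil datum* $\mathcal D=(X,L_0,L_1,W)$ consists of a smooth projective curve $X$ of genus one, line bundles $L_0,L_1$ of degree $4$, and a two-dimensional base-point-free subspace $W\subseteq H^0(L_0\otimes L_1)$. Put $V_i=H^0(L_i)$, with indices read modulo $2$. Let $A(\mathcal D)$ be the $\mathbb Z$-algebra with generators $V_i^*$ and relations
$$\bigl(H^0(L_0\otimes L_1)/W\bigr)^*\subseteq V_i^*\otimes V_{i+1}^*\qquad(i\in\mathbb Z).$$
We call $\mathcal D$ *non-torsion* if $L_0\otimes L_1^{-1}$ has infinite order.

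In Section 3, we show that these algebras define noncommutative three-spaces.

**Theorem 1.1** (Theorem 3.5). *The $\mathbb Z$-algebra $A(\mathcal D)$ is noetherian, Koszul and Artin–Schelter regular of dimension $4$, and $\dim A(\mathcal D)_{ij}=\binom{j-i+3}{3}$ for $i\le j$.*

In Section 4, we prove that equivalences between the non-torsion spaces preserve their helices. In Section 5, this yields a classification and a criterion for the existence of a regular graded coordinate algebra.

**Theorem 1.2** (Theorem 5.1). *For non-torsion data, $\operatorname{qgr}A(\mathcal D)\simeq\operatorname{qgr}A(\mathcal D')$ if and only if $\mathcal D'$ is isomorphic to $(X,L_0,L_1,W)$ or to $(X,L_1,L_0,W)$.*

**Theorem 1.3** (Theorem 5.2 and Corollary 5.3). *Let $\mathcal D$ be non-torsion. Then $\operatorname{qgr}A(\mathcal D)\simeq\operatorname{qgr}S$ for some right noetherian connected graded algebra $S$ of finite global dimension if and only if an automorphism of $X$ exchanges $L_0$ and $L_1$ and preserves $W$.*

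*For fixed $(X,L_0,L_1)$, the pencils form a variety of dimension $12$, and those admitting such an automorphism form a closed subset of dimension $6$.*

We also show that the space of the $(-1)$-skew polynomial algebra in four variables deforms flatly to spaces with no such $S$ (Corollary 5.4).

Our view of the degree shift as extra data follows Chen, Li and Wu [CLW26]. They classify noncommutative isolated quadric surface singularities by means of two pieces of data: a Calabi–Yau algebra with several vertices, and an automorphism that determines the degree shift. They study quadrics through Koszul duality and the functor $\rho=\Omega(-)(1)$ on the stable category. We construct a Calabi–Yau algebra with two vertices first, use $\rho$ to describe the base locus of a pencil of quadrics in it, and show that the automorphism needed for a degree shift does not exist.

Other ingredients also have earlier sources. Graded regular algebras were obtained by varying a regular sequence in a Koszul dual by Stafford [Sta94] and by Shelton and Tingey [ST01]. Proposition 3.2 is a case of Polishchuk's description of Koszul duals by autoequivalences of an elliptic curve [Pol04]. Proposition 4.3 adapts the restriction argument behind Horrocks' splitting criterion [Hor64].

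## 2. Preliminaries

The base field $\Bbbk$ is uncountable and algebraically closed of characteristic zero. Uncountability serves only to provide line bundles of infinite order. All functors are $\Bbbk$-linear, and modules are right modules.

### 2.1. $\mathbb Z$-algebras and periodicity

A *connected $\mathbb Z$-algebra* is an algebra $A=\bigoplus_{i\le j}A_{ij}$ with matrix-style multiplication, finite-dimensional components, and $A_{ii}=\Bbbk e_i$ for local units $e_i$. It is *noetherian* if all $e_iA$ and $Ae_i$ are. In that case $\operatorname{gr}A$ denotes the category of finitely generated modules, and $\pi\colon\operatorname{gr}A\to\operatorname{qgr}A$ is the quotient by the finite-dimensional ones. We write $\mathcal O(n)=\pi(e_{-n}A)$.

Put $A(n)_{ij}=A_{i+n,j+n}$, and call $A$ *$n$-periodic* if $A\cong A(n)$. A connected graded algebra $S$ gives a $\mathbb Z$-algebra $\check S_{ij}=S_{j-i}$ with $\operatorname{gr}\check S=\operatorname{gr}S$. A connected $\mathbb Z$-algebra has this form exactly when it is $1$-periodic [VdB11].

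If $A$ is quadratic, with generators $V_i=A_{i,i+1}$ and relations $I_i\subseteq V_i\otimes V_{i+1}$, then its dual $A^!$ has generators $V_i^*$ and relations $I_i^\perp\subseteq V_i^*\otimes V_{i+1}^*$. We call $A$ *Koszul* if its simple modules have linear projective resolutions.

Suppose that an isomorphism $A\cong A(2)$ has been chosen. Then $\bar A=e_0A\oplus e_1A$ is an $\mathbb N$-graded algebra with $\bar A_0=\Bbbk\times\Bbbk$, and
$$\operatorname{gr}\bar A\simeq\operatorname{gr}A\times\operatorname{gr}A(1).$$
Thus the theory of Koszul rings over a semisimple base [BGS96] applies, and $\operatorname{gr}A$ has a shift functor $(2)$. By a central element of $A$ we mean one of $\bar A$. A central element of degree $2$ defines a natural transformation $(-2)\to\mathrm{id}$.

**Lemma 2.1.** *Let $f\in\bar A_2$ be central and regular.*

1. *If $A$ is Koszul, then so is $A/(f)$.*
2. *If $A/(f)$ is noetherian, then so is $A$.*

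*Proof.* Write $K=\bar A_0$ and $D=\bar A/(f)$. Change of rings gives exact sequences
$$\operatorname{Tor}^{\bar A}_p(K,K)\to\operatorname{Tor}^{D}_p(K,K)\to\operatorname{Tor}^{D}_{p-2}(K,K)(-2).$$
By induction the middle term is concentrated in degree $p$, which proves (1). Statement (2) is [ATV90, Lem. 8.2], applied to $\bar A$. ∎

### 2.2. Quantum polynomial $\mathbb Z$-algebras

A $\mathbb Z$-algebra $E$ is *Frobenius of index $d$* if $E_{ij}=0$ for $j-i>d$, each $E_{i,i+d}$ is one-dimensional, and the pairings $E_{ij}\times E_{j,i+d}\to E_{i,i+d}$ are perfect. A Koszul $\mathbb Z$-algebra of polynomial growth is Artin–Schelter regular of dimension $d$ if and only if its dual is Frobenius of index $d$ [BP94, Prop. 4.1].

**Definition 2.2.** A *quantum polynomial $\mathbb Z$-algebra of dimension $d$* is a noetherian Koszul Artin–Schelter regular $\mathbb Z$-algebra $A$ of dimension $d$ with $\dim A_{ij}=\binom{j-i+d-1}{d-1}$. We call $\operatorname{qgr}A$ a *noncommutative $\mathbb P^{d-1}$*.

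We need the following standard properties.

**Proposition 2.3.** *Let $A$ be a $2$-periodic quantum polynomial $\mathbb Z$-algebra of dimension $4$. Suppose that $\overline{A^!}$ is a symmetric algebra, with trace form supported in degree $4$.*

1. *We have $\operatorname{Hom}(\mathcal O(m),\mathcal O(n))=A_{-n,-m}$, and $(\mathcal O,\dots,\mathcal O(3))$ is a full strong exceptional sequence in $\mathrm D^b(\operatorname{qgr}A)$.*
2. *The Serre functor of $\mathrm D^b(\operatorname{qgr}A)$ is $(-4)[3]$.*
3. *For $P\in\operatorname{qgr}A$ and $m\ll0$, we have $\operatorname{Ext}^q(\mathcal O(m),P)=0$ for all $q>0$.*
4. *The assignment $[\mathcal O(n)]\mapsto t^n$ identifies $K_0(\operatorname{qgr}A)$ with $\mathbb Z[t^{\pm1}]/(t-1)^4$. The Euler form is nondegenerate, and $\chi(t^m,t^n)$ is the polynomial $\binom{n-m+3}{3}$.*

*Proof.* The trace form makes the Koszul bimodule resolution of $\bar A$ self-dual up to the automorphism $a\mapsto(-1)^{\deg a}a$; see [BSW10, Sec. 6]. This automorphism is conjugation by $e_0-e_1$. Hence $\bar A$ is graded Calabi–Yau of dimension $4$ with Gorenstein parameter $4$.

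Its local cohomology is therefore the graded dual of $\bar A(-4)$, placed in cohomological degree $4$. It follows that $\operatorname{Ext}^q(\mathcal O(m),\mathcal O(n))$ is $A_{-n,-m}$ for $q=0$, is naturally dual to $\operatorname{Hom}(\mathcal O(n),\mathcal O(m-4))$ for $q=3$, and vanishes otherwise.

Every object has a finite resolution by sums of objects $\mathcal O(n)$. This gives (3), and it gives (2) as in [DV04, App. A]. The Koszul resolutions of the simple modules give (1) and (4); see also [MM11, Sec. 4]. ∎

### 2.3. Sheaves on elliptic curves

**Lemma 2.4.** *Let $X$ and $X'$ be smooth projective curves of genus one.*

1. *A vector bundle $F$ on $X$ with $\operatorname{End}(F)=\Bbbk$ is stable. If $F,G$ are semistable and $\mu(F)<\mu(G)$, then $\operatorname{Hom}(G,F)=0=\operatorname{Ext}^1(F,G)$* [Pol03, Chap. 14].
2. *If $G$ is semistable of slope $\mu\ge2$, then $H^0(G)\otimes\mathcal O_X\to G$ is surjective, and its kernel is semistable of slope $-\mu/(\mu-1)$* [But94, Thm. 1.2].
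3. *The action on rank and degree gives a surjection $\operatorname{Aut}\mathrm D^b(\operatorname{coh}X)\to\mathrm{SL}_2(\mathbb Z)$. Its kernel is generated by $\operatorname{Aut}X$, $\operatorname{Pic}^0X$ and $[2]$* [HV07].
4. *Every equivalence $\operatorname{coh}X\to\operatorname{coh}X'$ is isomorphic to $N\otimes g^*(-)$ for an isomorphism $g\colon X'\to X$ and a line bundle $N$* [Huy06, Cors. 5.23 and 5.24].

## 3. Quantum polynomial $\mathbb Z$-algebras from pencils

Fix a pencil datum $\mathcal D=(X,L_0,L_1,W)$, and put
$$M=L_0\otimes L_1,\qquad\eta=L_0\otimes L_1^{-1}.$$
Define line bundles $T_j$, for $j\in\mathbb Z$, by $T_0=\mathcal O_X$ and $T_{j+1}=T_j\otimes L_j$. Multiplication of sections defines a $2$-periodic $\mathbb Z$-algebra $B$ with
$$B_{ij}=H^0(L_i\otimes\dots\otimes L_{j-1})=\operatorname{Hom}(T_j^{-1},T_i^{-1}).$$
Every section of $M$ gives a central element of degree $2$ in $B$.

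### 3.1. The section algebra and its Koszul dual

Choose an origin on $X$, and let $s(L)\in X$ denote the sum of the points of a divisor of $L$. The involution $\sigma(x)=c-x$ satisfies $\sigma^*L_0\cong L_1$ exactly when
$$4c=s(L_0)+s(L_1).\tag{3.1}$$
Fix such a $\sigma$ and identify $L_1$ with $\sigma^*L_0$. Let $R=B(X,L_0,\sigma)$ be the twisted homogeneous coordinate algebra. The maps $(\sigma^i)^*\colon R_{j-i}\to B_{ij}$ give an isomorphism $\check R\cong B$ that respects the $2$-periodicities.

**Lemma 3.1.** *The algebra $R$ is noetherian, Koszul, and Artin–Schelter Gorenstein of dimension $2$ with Gorenstein parameter $0$. It is isomorphic to $R^{\mathrm{op}}$ and has Hilbert series $(1+t)^2/(1-t)^2$. There is an equivalence $\operatorname{qgr}R\simeq\operatorname{coh}X$ sending $\pi R(-i)$ to $T_i^{-1}$.*

*Proof.* The noetherian property and the equivalence are proved in [AV90]. The Gorenstein property is [Lev92, Thm. 6.6]. The parameter is $0$ because $H^1(T_n)\ne0$ exactly for $n\le0$. The Hilbert series follows from Riemann–Roch. Since $\sigma^2=1$, the maps $(\sigma^{n-1})^*$ on $R_n$ form an anti-automorphism.

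It remains to prove that $B$ is Koszul. Call a module *$p$-good* if it has the form $\bigoplus_{j\ge p}H^0(K\otimes T_j)$, where $K\otimes T_p$ is a semistable bundle of slope $\mu>2$. For such a module consider
$$0\to K'\to H^0(K\otimes T_p)\otimes T_p^{-1}\to K\to0.$$
By Lemma 2.4(2), $K'\otimes T_{p+1}$ is semistable of slope $4-\mu/(\mu-1)>2$. In particular $H^1(K'\otimes T_j)=0$ for $j>p$. Hence a $p$-good module is generated in degree $p$, and its first syzygy is $(p+1)$-good. The radical of $e_iB$ is $(i+1)$-good, so every simple module has a linear resolution. ∎

Let $C=R^!$, so that $\check C\cong B^!$. Then $C\cong C^{\mathrm{op}}$, and $C$ has Hilbert series
$$(1+t)^2/(1-t)^2=1+\sum_{n\ge1}4nt^n.$$
Let $\mathcal S$ be the quotient of $\mathrm D^b(\operatorname{gr}R)$ by the perfect complexes. Its autoequivalence $(-1)[1]$ is the inverse of the functor $\rho$.

**Proposition 3.2.** *There are a stable bundle $F$ on $X$, an automorphism $h$ of $X$, and a line bundle $N$ of positive degree, such that the following hold for $\Psi=N\otimes h^*(-)$.*

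1. *There is an equivalence $\mathcal S\simeq\mathrm D^b(\operatorname{coh}X)$ under which $\Bbbk$ corresponds to $F$ and $(-1)[1]$ corresponds to $\Psi$.*
2. *We have $C\cong\bigoplus_{n\ge0}\operatorname{Hom}(F,\Psi^nF)$.*
3. *The algebra $C$ is noetherian, and $(\operatorname{qgr}C,\pi C,(1))\simeq(\operatorname{coh}X,F,\Psi)$.*

*Proof.* Since $R$ has Gorenstein parameter $0$, Orlov's theorem [Orl09, Thm. 16] gives
$$\mathcal S\simeq\mathrm D^b(\operatorname{qgr}R)\simeq\mathrm D^b(\operatorname{coh}X).$$
Let $F$ and $\Psi$ correspond to $\Bbbk$ and $(-1)[1]$.

We have $\operatorname{RHom}_R(\Bbbk,R)\cong\Bbbk[-2]$. The sequence comparing ordinary and stable Ext [Buc21, Sec. 6.2] therefore reads
$$\operatorname{Tor}^R_{2-p}(\Bbbk,\Bbbk)\to\operatorname{Ext}^p_R(\Bbbk,\Bbbk)\to\bigoplus_j\operatorname{Hom}_{\mathcal S}(\Bbbk,\Bbbk(j)[p])\to\operatorname{Tor}^R_{1-p}(\Bbbk,\Bbbk).$$
The group $\operatorname{Tor}_q^R(\Bbbk,\Bbbk)$ lies in internal degree $q\ge0$. Thus the middle map is bijective in negative internal degrees, and also in internal degree $0$ when $p=0$. It follows that (2) holds, and that $\operatorname{Hom}(F,\Psi^nF[q])=0$ for $n>0$ and $q\neq0$. In particular,
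$$\operatorname{End}(F)=\Bbbk,\qquad\chi(F,\Psi^nF)=4n\quad(n>0).$$

By the Cayley–Hamilton theorem, the image of $\Psi$ in $\mathrm{SL}_2(\mathbb Z)$ has trace $2$. It therefore fixes a primitive vector. By Lemma 2.4(3), we may change the equivalence so that this vector is the class of a point. Then $\Psi\cong N\otimes h^*(-)[2r]$ for some $N$, $h$ and $r$.

The object $F$ is indecomposable, so after a shift we may assume that it is a sheaf. Since $\operatorname{Hom}(F,\Psi F)\ne0$, we have $r=0$. Now
$$4=\chi(F,\Psi F)=(\operatorname{rank}F)^2\deg N.$$
Hence $\deg N>0$ and $F$ is a vector bundle. It is stable by Lemma 2.4(1). This proves (1).

The functor $\Psi$ preserves semistability and raises slopes by $\deg N$. So, for any coherent sheaf $G$ and $n\gg0$, the sheaf $\Psi^nG$ is a quotient of a sum of copies of $F$, and $\operatorname{Ext}^1(F,\Psi^nG)=0$. Thus $(F,\Psi)$ is an ample pair. By [AZ94, Thm. 4.5], $C$ is right noetherian and the equivalence in (3) holds. Since $C\cong C^{\mathrm{op}}$, it is also left noetherian. ∎

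**Lemma 3.3.** *If $\mathcal D$ is non-torsion, then $h$ has no periodic point.*

*Proof.* Suppose that it has one. Then $h$ has finite order, because the stabilizer of a point in $\operatorname{Aut}X$ is finite. Hence $\Psi^{2m}$ is the tensor product with a line bundle for some $m\ge1$, and $(\Psi^{2m}-1)^2=0$ on $K_0(X)$.

Let $t$ act on $K_0(\operatorname{gr}R)$ by the shift $(-1)$. Then $\Psi$ acts by $-t$ on
$$K_0(\mathcal S)=K_0(\operatorname{gr}R)/\mathbb Z[t^{\pm1}][R].$$
Thus $(1-t^{2m})^2[\Bbbk]=a(t)[R]$ in $K_0(\operatorname{gr}R)$ for some $a(t)=\sum a_it^i$. Comparing Hilbert series gives
$$a(t)=\frac{(1-t^{2m})^2(1-t)^2}{(1+t)^2}.$$
In particular $a(1)=a'(1)=0$ and $a(-1)=16m^2$.

Pass to $K_0(\operatorname{qgr}R)=K_0(X)$ and take determinants. We obtain $\bigotimes_iT_i^{a_i}\cong\mathcal O_X$. On the other hand, $T_i\cong L_1^{i}\otimes\eta^{\lceil i/2\rceil}$ for $i\geq 0$, and
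$$\sum_i ia_i=0,\qquad\sum_i\lceil i/2\rceil a_i=\frac{a'(1)}2+\frac{a(1)-a(-1)}4=-4m^2.$$
Hence $\eta^{4m^2}\cong\mathcal O_X$, a contradiction. ∎

### 3.2. The regular $\mathbb Z$-algebra

Let $E=B/(W)$, where $W$ is placed in every $B_{i,i+2}=H^0(M)$. The $1$-periodicity of $B$ given by $\sigma$ replaces $W$ by $\sigma^*W$, so it need not descend to $E$. By definition, $A(\mathcal D)=E^!$.

**Lemma 3.4.** *The algebra $E$ is Koszul and Frobenius of index $4$, with $\dim E_{i,i+p}=\binom4p$. Moreover, $\bar E$ is symmetric, with trace form supported in degree $4$.*

*Proof.* Since $W$ is base-point-free, every line bundle $L$ gives an exact sequence
$$0\to L\otimes M^{-2}\to W\otimes L\otimes M^{-1}\to L\to0.\tag{3.2}$$
Taking sections shows that a basis of $W$ is a regular sequence in $\bar B$. The dimension formula and the Koszul property now follow from Lemmas 3.1 and 2.1(1).

Put $E(L)=H^0(L)/W\cdot H^0(L\otimes M^{-1})$. The connecting map of (3.2) identifies $E(L)$ with the kernel of
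$$H^1(L\otimes M^{-2})\to W\otimes H^1(L\otimes M^{-1}).$$
By Serre duality, this kernel is dual to $E(L^{-1}\otimes M^2)$. Connecting maps commute with multiplication by sections, so the duality is given by the product
$$E(L)\times E(L^{-1}\otimes M^2)\to E(M^2)\cong H^1(\mathcal O_X)\cong\Bbbk.$$
Taking $L=L_i\otimes\dots\otimes L_{j-1}$ shows that $E$ is Frobenius. The trace form is symmetric because multiplication of sections is commutative. ∎

**Theorem 3.5.** *The algebra $A=A(\mathcal D)$ is a quantum polynomial $\mathbb Z$-algebra of dimension $4$, and it satisfies the hypotheses of Proposition 2.3. It has a central regular sequence $y_1,y_2$ of degree $2$ such that $A/(y_1,y_2)\cong\check C$.*

*Proof.* By Lemma 3.4, $A$ is Koszul and Artin–Schelter regular of dimension $4$, and each $e_iA$ has Hilbert series $(1-t)^{-4}$, counted from degree $i$.

The relations of $B^!$ are the subspaces $H^0(M)^*\subseteq V_i^*\otimes V_{i+1}^*$. The image of this subspace in $A_{i,i+2}$ is $W^*$. Thus each $y\in W^*$ defines elements $y^{(i)}\in A_{i,i+2}$, and the quotient of $A$ by all these elements is $B^!\cong\check C$.

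We claim that $y^{(i)}\xi=\xi y^{(i+1)}$ for $\xi\in V_i^*=V_{i+2}^*$. By (3.2), the map $W\otimes V_i\to H^0(M\otimes L_i)$ is injective. Choose a functional $\lambda$ on $H^0(M\otimes L_i)$ such that
$$\lambda(fx)=y(f)\,\xi(x)\qquad(f\in W,\ x\in V_i),$$
and regard it as an element of $V_i^*\otimes V_{i+1}^*\otimes V_{i+2}^*$. It lies in $H^0(M)^*\otimes V_{i+2}^*$, so its image in $A$ is $y^{(i)}\xi$. It also lies in $V_i^*\otimes H^0(M)^*$, so its image is $\xi y^{(i+1)}$. This proves the claim.

A basis $y_1,y_2$ of $W^*$ therefore consists of central elements. The Hilbert series of $e_iA$ is coefficientwise at most $H_C(t)/(1-t^2)^2$, with equality exactly when $y_1,y_2$ is a regular sequence on $e_iA$. Both series equal $(1-t)^{-4}$, so the sequence is regular. Finally, $A$ is noetherian by Proposition 3.2(3) and Lemma 2.1(2). ∎

## 4. Equivalences between noncommutative projective three-spaces

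In this section $\mathcal D$ and $\mathcal D'$ are non-torsion, $A=A(\mathcal D)$ and $A'=A(\mathcal D')$. Objects attached to $\mathcal D'$ carry a prime.

### 4.1. The base curve

Theorem 3.5 and Proposition 3.2 give an exact fully faithful functor $\iota_*\colon\operatorname{coh}X\to\operatorname{qgr}A$. Its image consists of the objects killed by $y_1$ and $y_2$, and it is closed under subobjects.

Restriction of scalars and $-\otimes^{\mathbf L}_A\check C$ are adjoint functors between $\mathrm D^b(\operatorname{gr}C)$ and $\mathrm D^b(\operatorname{gr}A)$. Both preserve complexes with finite-dimensional cohomology. Hence $\iota_*$ has a left adjoint
$$\iota^*\colon\mathrm D^b(\operatorname{qgr}A)\to\mathrm D^b(\operatorname{coh}X).$$
We have $\iota^*\mathcal O(n)=F_n$, where $F_n=\Psi^nF$. These bundles are stable, of constant rank, and their degree is an increasing affine function of $n$. The maps
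$$\operatorname{Hom}(\mathcal O(m),\mathcal O(n))\to\operatorname{Hom}(F_m,F_n)\tag{4.1}$$
are surjective. Indeed, for $m\le n$ they are components of $A\to\check C$, and for $m>n$ the target is zero.

We call the objects $\iota_*\Bbbk(x)$, for $x\in X$, the *base points*.

**Lemma 4.1.** *The base points are exactly the simple objects $P$ of $\operatorname{qgr}A$ with $P(4)\not\cong P$. Consequently, every equivalence $\operatorname{qgr}A'\to\operatorname{qgr}A$ induces a bijection between the base points.*

*Proof.* Let $P$ be simple. Each map $y_a\colon P(-2)\to P$ is zero or invertible. If one of them is invertible, then $P(4)\cong P$. Otherwise $P=\iota_*\Bbbk(x)$ for some $x$, and $P(4)=\iota_*\Bbbk(h^{-4}x)$ is not isomorphic to $P$ by Lemma 3.3.

Equivalences commute with Serre functors, and hence with $(4)$ by Proposition 2.3(2). The second statement follows. ∎

**Lemma 4.2.** *Let $\varphi\colon\operatorname{qgr}A'\to\operatorname{qgr}A$ be an equivalence, and let $P=\varphi(\mathcal O'(r))$. There is an integer $n$ such that the following hold.*

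1. *We have $[P]\equiv t^n$ modulo $(t-1)^3$ in $K_0(\operatorname{qgr}A)$.*
2. *The complex $G=\iota^*P$ is a stable vector bundle with the same rank and degree as $F_n$.*
3. *For $m\gg0$, we have $\operatorname{Ext}^q(\mathcal O(m),P)=0$ for all $q\ne3$.*

*Proof.* By Lemma 4.1, for each $x\in X$ there is $x'\in X'$ such that
$$\operatorname{Hom}(G,\Bbbk(x)[q])\cong\operatorname{Ext}^q(P,\iota_*\Bbbk(x))\cong\operatorname{Ext}^q(F'_r,\Bbbk(x')).$$
This vanishes for $q\neq0$. A complex on a smooth curve is the sum of its shifted cohomology sheaves, so $G$ is a vector bundle placed in degree $0$.

The unit $P\to\iota_*G$ is the quotient by the images of $y_1$ and $y_2$. Every map from $P$ to a base point factors through it, and no nonzero subsheaf of $G$ is killed by all maps $G\to\Bbbk(x)$. Its kernel is therefore the largest subobject of $P$ killed by all maps to base points. The same description applies to $\mathcal O'(r)\to\iota'_*F'_r$. Hence $\iota_*G\cong\varphi(\iota'_*F'_r)$. Thus $\operatorname{End}(G)=\Bbbk$, and $G$ is stable.

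Write $[P]=u(t)$. Since $\varphi$ commutes with $(4)$,
$$\chi\bigl(1,u(t^{-1})u(t)t^{4l}\bigr)=\chi(P,P(4l))=\chi(1,t^{4l})\qquad(l\in\mathbb Z).$$
The classes $t^{4l}$ span $K_0\otimes\mathbb Q$, so $u(t^{-1})u(t)=1$. In particular $u(1)=\pm1$, and we may write
$$u\equiv\pm t^n\bigl(1+c(t-1)^2\bigr)\pmod{(t-1)^3}.$$
Then $u(t^{-1})u(t)\equiv1+2c(t-1)^2$, so $c=0$.

The rank and degree of $\iota^*(-)$ vanish on multiples of $(t-1)^2$. Hence $G$ has the rank and degree of $\pm F_n$. Since $G$ is a vector bundle, the sign is positive. This proves (1) and (2).

For (3), write $m-4=m_0+4l$ with $0\le m_0\le3$. By Serre duality,
$$\operatorname{Ext}^q(\mathcal O(m),P)^*\cong\operatorname{Ext}^{3-q}\bigl(\mathcal O'(r-4l),\varphi^{-1}\mathcal O(m_0)\bigr).$$
For $l\gg0$ this vanishes unless $q=3$, by Proposition 2.3(3). ∎

### 4.2. Recovering the helix

**Proposition 4.3.** *If $P\in\operatorname{qgr}A$ satisfies conditions (1)–(3) of Lemma 4.2, then $P\cong\mathcal O(n)$.*

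*Proof.* For a complex $K$, form the Koszul complexes
$$K_1=\operatorname{Cone}\bigl(y_1\colon K(-2)\to K\bigr),\qquad K_2=\operatorname{Cone}\bigl(y_2\colon K_1(-2)\to K_1\bigr).$$
Since $y_1,y_2$ is a central regular sequence, $K_2\cong\iota_*\iota^*K$, and the composite $K\to K_1\to K_2$ is the unit.

Put $H^q_j(K)=\operatorname{Hom}(\mathcal O(n-2j),K[q])$. There are exact sequences
$$H^q_{j-1}(P)\to H^q_j(P)\to H^q_j(P_1)\to H^{q+1}_{j-1}(P),\tag{4.2}$$
$$H^{q-1}_j(P_2)\to H^q_{j-1}(P_1)\to H^q_j(P_1)\to H^q_j(P_2).\tag{4.3}$$
The groups $H^*_j(P)$ are concentrated in degree $0$ for $j\gg0$, and in degree $3$ for $j\ll0$. By (4.2),
$$H^q_j(P_1)=0\quad\text{if }q\ge1\text{ and }j\gg0,\quad\text{or if }q\le1\text{ and }j\ll0.\tag{4.4}$$
Moreover, $H^q_j(P_2)=\operatorname{Ext}^q_X(F_{n-2j},G)$. By Lemma 2.4(1), these groups are concentrated in degree $0$ for $j>0$, and in degree $1$ for $j<0$.

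*Step 1. We construct a map $\mathcal O(n)\to P_1$.* For $q\ge2$ and $j>0$, the middle map in (4.3) is injective. By (4.4), $H^q_0(P_1)=0$ for $q\ge2$.

The middle map in (4.3) is surjective when $q<0$, and also when $q=0$ and $j<0$. By (4.4), $H^q_0(P_1)=0$ for $q<0$, and $H^0_{-1}(P_1)=0$.

Condition (1) gives $[P_1]=(1-t^{-2})t^n$. Therefore
$$\dim H^0_0(P_1)-\dim H^1_0(P_1)=\chi(1,1-t^{-2})=1.$$
Choose a nonzero $s\in H^0_0(P_1)$. Since $H^0_{-1}(P_1)=0$, its image $\bar s\in\operatorname{Hom}(F_n,G)$ is nonzero. Both bundles are stable of the same slope, so $\bar s$ is an isomorphism.

*Step 2. We lift $s$ to $P$.* By (4.1), every element of $H^0_j(P_2)=\operatorname{Hom}(F_{n-2j},G)$ is the image of $s\circ a$ for some $a\colon\mathcal O(n-2j)\to\mathcal O(n)$. Hence $H^1_{j-1}(P_1)\to H^1_j(P_1)$ is injective for all $j$. By (4.4), all the groups $H^1_j(P_1)$ vanish.

Now (4.2) shows that $H^1_{j-1}(P)\to H^1_j(P)$ is surjective for all $j$. These groups vanish for $j\ll0$, so they all vanish. In particular $H^1_{-1}(P)=0$, and $s$ lifts to a map $\tilde s\colon\mathcal O(n)\to P$ with $\iota^*\tilde s=\bar s$.

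*Step 3. The map $\tilde s$ is an isomorphism.* Let $K$ be its cone. Then $K_2=0$, so $K_1(-2)\cong K_1$. The group $\operatorname{Hom}(\mathcal O(m),K[q])$ vanishes for $q\ge1$ when $m\ll0$, and for $q\le1$ when $m\gg0$.

Hence $\operatorname{Hom}(\mathcal O(m),K_1[q])$ vanishes for $q\ge1$ when $m\ll0$, and for $q\le0$ when $m\gg0$. For fixed $q$ it depends only on the parity of $m$, so it is always zero. Thus $K_1=0$ and $K(-2)\cong K$. The same argument now gives $K=0$. ∎

**Theorem 4.4.** *Let $\varphi\colon\operatorname{qgr}A'\to\operatorname{qgr}A$ be an equivalence. There is an integer $n$ such that $\varphi(\mathcal O'(r))\cong\mathcal O(r+n)$ for all $r$. In particular, $A'\cong A(-n)$.*

*Proof.* By Lemma 4.2 and Proposition 4.3, $\varphi(\mathcal O'(r))\cong\mathcal O(n_r)$ for some integers $n_r$. Since $\operatorname{Hom}(\mathcal O'(r),\mathcal O'(r+1))$ has dimension $4$, we have $n_{r+1}=n_r+1$. The last assertion follows from Proposition 2.3(1). ∎

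## 5. Classification and graded coordinate algebras

An *isomorphism* between data $\mathcal D'$ and $\mathcal D$ is an isomorphism $g\colon X'\to X$ with $g^*L_i\cong L_i'$ for $i=0,1$ and $g^*W=W'$. The last condition does not depend on the chosen isomorphisms of line bundles. Put $\mathcal D^\dagger=(X,L_1,L_0,W)$, so that $A(\mathcal D)(1)=A(\mathcal D^\dagger)$.

**Theorem 5.1.** *Let $\mathcal D$ and $\mathcal D'$ be non-torsion.*

1. *$A(\mathcal D')\cong A(\mathcal D)$ if and only if $\mathcal D'\cong\mathcal D$.*
2. *$\operatorname{qgr}A(\mathcal D')\simeq\operatorname{qgr}A(\mathcal D)$ if and only if $\mathcal D'\cong\mathcal D$ or $\mathcal D'\cong\mathcal D^\dagger$.*

*Proof.* (1) Isomorphic data give isomorphic algebras. Conversely, let $\theta\colon A'\to A$ be an isomorphism. It induces an equivalence of quotient categories, which preserves base points by Lemma 4.1.

Regard $a\in A_{i,i+2}$ as a map $\mathcal O(-i-2)\to\mathcal O(-i)$. By Proposition 3.2(2), $a$ belongs to $W^*$ if and only if $\iota^*a=0$. This holds exactly when the composite of $a$ with every map from $\mathcal O(-i)$ to a base point is zero. Hence $\theta$ carries $W'^*$ to $W^*$ in every component, and it descends to an isomorphism $B'^!\cong B^!$.

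Taking quadratic duals gives an isomorphism $B\cong B'$ carrying $W$ to $W'$. The induced equivalence $\operatorname{coh}X\to\operatorname{coh}X'$ sends $T_i^{-1}$ to $T_i'^{-1}$, and it sends the subspace $W\subseteq\operatorname{Hom}(T_2^{-1},T_0^{-1})$ to $W'$. By Lemma 2.4(4), it is a pullback $g^*$ followed by the tensor product with a line bundle. Thus $g^*L_i\cong L_i'$ and $g^*W=W'$.

(2) The algebras $A$ and $A(1)$ have equivalent module categories. The converse follows from Theorem 4.4, the $2$-periodicity of $A$, and (1). ∎

We can now answer the question from the introduction.

**Theorem 5.2.** *Let $\mathcal D$ be non-torsion and let $A=A(\mathcal D)$. The following are equivalent.*

1. *$\operatorname{qgr}A\simeq\operatorname{qgr}S$ for a right noetherian connected graded algebra $S$ of finite global dimension.*
2. *$A$ is $1$-periodic.*
3. *There is $g\in\operatorname{Aut}X$ with $g^*L_0\cong L_1$, $g^*L_1\cong L_0$ and $g^*W=W$.*

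*Proof.* Conditions (2) and (3) are equivalent by Theorem 5.1(1), applied to $\mathcal D$ and $\mathcal D^\dagger$.

*(2)⇒(1).* Write $A\cong\check S$. Then $S$ is noetherian of global dimension $4$ by Theorem 3.5.

*(1)⇒(2).* Let $\varphi$ be the autoequivalence of $\operatorname{qgr}A$ corresponding to the degree shift of $S$. Finitely generated graded $S$-modules have finite free resolutions. Hence $K_0(\operatorname{qgr}A)$ is generated by the $\varphi$-orbit of a single class, and
$$K_0(\operatorname{qgr}A)/(2,\varphi-1)$$
has dimension at most one over $\mathbb F_2$.

By Theorem 4.4, $\varphi$ acts on $\mathbb Z[t^{\pm1}]/(t-1)^4$ as multiplication by some $t^n$, and $A$ is $n$-periodic. If $n$ were even, then $(t-1)^2$ would divide $t^n-1$ modulo $2$. The displayed quotient would then have dimension at least two. Hence $n$ is odd. Since $A$ is also $2$-periodic, it is $1$-periodic. ∎

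**Corollary 5.3.** *Fix $(X,L_0,L_1)$ with $\eta$ of infinite order. The base-point-free pencils form a dense open subset of the $12$-dimensional Grassmannian $\operatorname{Gr}(2,H^0(M))$. Those satisfying Theorem 5.2 form a closed subset of it of dimension $6$. Every other base-point-free pencil gives a noncommutative $\mathbb P^3$ that is not equivalent to $\operatorname{qgr}S$ for any noetherian connected graded Artin–Schelter regular algebra $S$.*

*Proof.* The bundle $M$ is globally generated and $h^0(M)=8$, which gives the first assertion.

Suppose that $g$ exchanges $L_0$ and $L_1$. The endomorphism $g^*+1$ of $\operatorname{Pic}^0X$ kills $\eta$. It has infinite kernel, so it is zero. Thus $g$ is one of the $16$ involutions $x\mapsto c-x$ satisfying (3.1).

For each of them, $M\cong L_0\otimes g^*L_0$ is the pullback of $\mathcal O(4)$ from $X/\langle g\rangle\cong\mathbb P^1$. The eigenspaces of $g$ on $H^0(M)$ therefore have dimensions $5$ and $3$. The $g$-stable pencils form the variety
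$$\operatorname{Gr}(2,5)\ \sqcup\ (\mathbb P^4\times\mathbb P^2)\ \sqcup\ \operatorname{Gr}(2,3),$$
which has dimension $6$. A general member of the first component is base-point-free. The last assertion follows from Theorem 5.2. ∎

The curve $X$ contributes one parameter, and the pair $(L_0,L_1)$ up to translation contributes another. Only finitely many automorphisms of $X$ preserve $L_0$. By Theorem 5.1, the categories in Corollary 5.3 thus depend on $14$ parameters, and those with a regular graded coordinate algebra depend on $8$.

A *regular graded Clifford algebra of dimension $4$* is the Koszul dual of $\Bbbk[x_1,\dots,x_4]/(q_1,\dots,q_4)$, where the $q_i$ are quadrics with no common zero in $\mathbb P^3$. The choice $q_i=x_i^2$ gives the $(-1)$-skew polynomial algebra.

**Corollary 5.4.** *Let $S$ be a regular graded Clifford algebra of dimension $4$. There is a flat family of quantum polynomial $\mathbb Z$-algebras over a smooth irreducible variety $U$ that has $\check S$ as a fibre. The fibres over a Zariski dense subset of $U$ fail condition (1) of Theorem 5.2.*

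*Proof.* By Bertini's theorem, we may change the basis of the span of the $q_i$ so that $X=V(q_1,q_2)$ is a smooth curve. It has genus one and is projectively normal. Let $L_0=\mathcal O_X(1)$, and let $W_0$ be spanned by the restrictions of $q_3$ and $q_4$. Then $A(X,L_0,L_0,W_0)\cong\check S$.

The pairs $(L_1,W)$ with $W$ base-point-free form an open subset $U$ of a Grassmann bundle over $\operatorname{Pic}^4X$. After a choice of Poincaré bundle, the generators and relations of $A(X,L_0,L_1,W)$ form vector bundles on $U$. They define a sheaf of $\mathbb Z$-algebras with coherent components. These components have constant fibre dimension by Theorem 3.5, so they are locally free.

There are infinitely many $L_1$ for which $\eta$ has infinite order. The density assertion therefore follows from Corollary 5.3. ∎

**Remark 5.5.** Finite global dimension cannot be omitted from Theorem 5.2(1). Since $A$ is generated in degree one, the connected graded algebra $\bigoplus_nA_{0,2n}$ always has the same quotient category as $A$.

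**Remark 5.6.** We do not classify the data with $\eta$ torsion, and we do not treat $\mathbb P^n$ for $n\ge4$. For even $n$ a different construction would be needed. A quantum polynomial $\mathbb Z$-algebra of dimension $d$ is $d$-periodic, through the Nakayama automorphism of its dual. If $d$ is odd and the algebra is also $2$-periodic, then it is $1$-periodic.
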